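# Stability Thresholds for Large Consumer–Resource Ecosystems with Nonreciprocal Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study MacArthur's consumer–resource model when the growth and impact matrices are Gaussian with correlation $\rho\in(0,1)$. Cavity calculations predict that a community of $S^*$ surviving species and $M^*$ surviving resources is stable exactly when $S^*/M^*<\rho^2$. We prove one direction of this prediction and disprove the other. With probability exponentially close to one, every stable equilibrium with bounded mean-square abundances obeys the cavity equations and satisfies $S^*/M^*\le\rho^2+o(1)$. We then give an exact criterion for extensive instability, meaning that the sum of the positive growth rates is proportional to the dimension. For fast resources the criterion agrees with the predicted one. For slow resources, communities are extensively unstable at every positive value of $S^*/M^*$. The proofs combine a Kac–Rice formula with a potential-theoretic bound on the determinants of stable matrices.

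**Keywords:** consumer–resource models · competitive exclusion · cavity method · exact asymptotics · non-Hermitian random matrices

## 1 Introduction

A central question in ecology is how many species can stably coexist on a given set of resources. The competitive exclusion principle says that, at a generic equilibrium, surviving species cannot outnumber surviving resources. In the model of MacArthur (1970), each species depletes a resource in proportion to the benefit it draws from it. This reciprocity gives a Lyapunov function, so stability imposes no further restriction.

Benefit and depletion are different biological processes, however. Once they are allowed to differ, the equilibria no longer solve an optimization problem, and they need not be unique or stable.

### 1.1 The nonreciprocal model and the predicted threshold

Consider $S$ species with abundances $N_i$ and $M$ resources with abundances $R_j$, evolving by
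$$
\dot N_i=N_i\big[(GR)_i-m_i\big],\qquad \theta\dot R_j=R_j\big[K_j-R_j-(E^\top N)_j\big]. \tag{1}
$$
Here $G$ and $E$ are the $S\times M$ growth and impact matrices, and $\theta>0$ is the time scale of the resources.

Blumenthal, Rocks and Mehta (2024) studied (1) with $\theta=1$ and random coefficients satisfying $\operatorname{corr}(G_{ij},E_{ij})=\rho$. Using the cavity method, they predicted the distribution of abundances at equilibrium. They also predicted that the equilibrium is stable if and only if
$$
S^*/M^*<\rho^2. \tag{2}
$$
The main obstacle to a proof is that the survivors are selected, among exponentially many sub-communities, by the same matrices that determine their stability.

### 1.2 Connections to existing approaches

**Mean-field calculations.** Advani, Bunin and Mehta (2018) derived the cavity equations in the reciprocal case. Liu, Hu, Lee and Gore (2025) studied the loss of stability for prescribed communities. Rowland-Chandler, Goyal and Shou (2026) extended (2) to other supply mechanisms. Duruisseau and Altieri (2026) obtained (2) from the zero-frequency limit of a dynamical mean-field theory, and identified it with the threshold for dynamical stability. To our knowledge, neither the cavity equations nor either direction of (2) has been established rigorously for the self-selected community.

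**Rigorous results for Lotka–Volterra systems.** Akjouj, Hachem, Maïda and Najim (2023) and Gueddari, Hachem and Najim (2024) characterize equilibria of random Lotka–Volterra systems by approximate message passing. They work in regimes where a Lyapunov function guarantees a unique stable equilibrium. We do not assume such a function.

**Counting equilibria.** Kac–Rice formulas were applied to non-gradient systems by Fyodorov and Khoruzhenko (2016), Ben Arous, Fyodorov and Khoruzhenko (2021), and Ros et al. (2023). Dropping the absolute value of the determinant is a classical device for the TAP equations (Kurchan, 1991). We show that the resulting signed weight bounds the count of stable equilibria, up to a subexponential factor. Our treatment of determinants follows the regularize-and-concentrate strategy of Ben Arous, Bourgade and McKenna (2022).

### 1.3 Contributions, organization, and notation

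We obtain the following results.

1. Every bounded equilibrium that is not extensively unstable satisfies the cavity equations and $S^*/M^*\le\rho^2+o(1)$.
2. For almost all parameters, every cavity solution satisfying (2) is realized by an equilibrium.
3. An explicit frequency-dependent criterion decides whether these equilibria are extensively unstable.
4. The criterion reduces to (2) for fast resources. In general (2) does not imply stability, even when $\theta=1$.

Section 2 defines equilibria and cavity solutions. Section 3 states the results, and Section 4 discusses their scope. All proofs are in Appendix A.

We write $t_\pm=\max(\pm t,0)$, $(l)_k=l!/(l-k)!$ and $\mathbb H=\{z:\operatorname{Re}z>0\}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $W_2$ is the Wasserstein distance. An event holds *with overwhelming probability* if, for some $c>0$, its probability is at least $1-e^{-cM}$ for all large $M$. A term $o_\delta(1)$ does not depend on $M$ and tends to zero with $\delta$.

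## 2 Equilibria and cavity solutions

We work throughout under the following condition.

**Condition 1.** As $M\to\infty$, $S/M\to\alpha\in(0,\infty)$. The variables $m_i\sim\mathcal N(\bar m,\sigma_m^2)$ and $K_j\sim\mathcal N(\bar K,\sigma_K^2)$ and the pairs $(G_{ij},E_{ij})$ are independent. Each pair is Gaussian with means $\mu_G/M,\mu_E/M$, variances $\sigma_G^2/M,\sigma_E^2/M$, and correlation $\rho\in(0,1)$. All variances are positive, and all parameters, including $\theta$, are fixed.

We set $\lambda=\rho\sigma_G\sigma_E$.

### 2.1 Equilibria and their instability

An *equilibrium* is a nonnegative fixed point of (1) that no absent species or resource can invade. Equivalently, $(N,R)=(u_+,v_+)$, where $x=(u,v)$ solves
$$
H(x):=\big(m-Gv_+-u_-,\ \ v+E^\top u_+-K\big)=0 .
$$
It is *$L$-bounded* if $\|N\|^2+\|R\|^2\le LM$. Let $I=\{i:u_i>0\}$ and $J=\{j:v_j>0\}$, with sizes $k=S^*$ and $l=M^*$. The Jacobian of (1) on the survivors is
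$$
\mathcal J=\begin{pmatrix}0&\operatorname{diag}(N_I)\,G_{IJ}\\-\theta^{-1}\operatorname{diag}(R_J)\,E_{IJ}^\top&-\theta^{-1}\operatorname{diag}(R_J)\end{pmatrix}.
$$
If $\xi_1,\dots,\xi_{k+l}$ are its eigenvalues, we measure instability by
$$
\Lambda(x)=\frac1M\sum_j(\operatorname{Re}\xi_j)_+ .
$$
Every Lyapunov stable fixed point of (1) in the nonnegative orthant is an equilibrium with $\Lambda=0$. We speak of *extensive instability* when $\Lambda$ is bounded away from zero.

### 2.2 The cavity equations

Let $W$ be standard normal. For $\omega=(g,\kappa,\sigma_1,\sigma_2)\in\mathbb R^2\times(0,\infty)^2$, put
$$
p=\alpha\,\mathbb P(g+\sigma_1W>0),\qquad r=\mathbb P(\kappa+\sigma_2W>0),\qquad \chi=r-p .
$$
On the connected open set $\Omega=\{\omega:\chi>0\}$, define
$$
\mathsf N=\frac{(g+\sigma_1W)_+}{\lambda\chi},\qquad \mathsf R=\frac{\chi}{r}(\kappa+\sigma_2W)_+ .
$$
A *cavity solution* is a point $\omega\in\Omega$ such that
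$$
\begin{aligned}
g&=\mu_G\,\mathbb E\mathsf R-\bar m,& \sigma_1^2&=\sigma_m^2+\sigma_G^2\,\mathbb E\mathsf R^2,\\
\kappa&=\bar K-\mu_E\,\alpha\mathbb E\mathsf N,& \sigma_2^2&=\sigma_K^2+\sigma_E^2\,\alpha\mathbb E\mathsf N^2 .
\end{aligned}\tag{3}
$$
These are the equations of Blumenthal, Rocks and Mehta (2024). We do not assume that they have a unique solution.

Let $\mathsf U=\mathsf N-(g+\sigma_1W)_-$ and $\mathsf V=\mathsf R-(\kappa+\sigma_2W)_-$. Writing $\hat\mu_u,\hat\mu_v$ for the empirical laws of the coordinates of $u$ and $v$, set
$$
d(x,\omega)=W_2(\hat\mu_u,\operatorname{Law}\mathsf U)+W_2(\hat\mu_v,\operatorname{Law}\mathsf V).
$$
Both limit laws are continuous, so $d(x,\omega)\to0$ implies $S^*/M^*\to p/r$.

## 3 Characterization of the stability transition

### 3.1 Necessity of the predicted threshold

**Theorem 1.** *For all $L,\varepsilon>0$ there is $c>0$ such that the following holds with overwhelming probability. Every $L$-bounded equilibrium $x$ with $\Lambda(x)\le c$ satisfies*
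$$
S^*\le\rho^2M^*+\varepsilon M,
$$
*and $d(x,\omega)\le\varepsilon$ for some cavity solution $\omega$ with $p\le\rho^2r$.*

Theorem 1 strengthens the competitive exclusion principle by the factor $\rho^2$, at every time scale. If (3) has no solution with $p\le\rho^2r$, then all bounded equilibria are extensively unstable.

### 3.2 Existence of equilibria below the threshold

**Theorem 2.** *There is an open dense set $\Omega_{\rm reg}\subset\Omega\setminus\{p=\rho^2r\}$, depending only on $(\alpha,\rho,\mu_G,\mu_E,\sigma_G,\sigma_E)$, with the following properties.*

*(i) For Lebesgue almost every $(\bar m,\bar K,\sigma_m,\sigma_K)$, all cavity solutions lie in $\Omega_{\rm reg}$.*

*(ii) If $\omega\in\Omega_{\rm reg}$ is a cavity solution with $p<\rho^2r$ and $\varepsilon>0$, then with overwhelming probability there is an equilibrium with $d(x,\omega)\le\varepsilon$.*

### 3.3 The exact criterion for extensive instability

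Fix a cavity solution. For $z\in\mathbb H$, the system
$$
a=\alpha\,\mathbb E\frac{\mathsf N}{z+\lambda b\mathsf N},\qquad b=\mathbb E\frac{\mathsf R}{\theta z+(1+\lambda a)\mathsf R}\tag{4}
$$
has a unique solution with nonnegative real parts (Lemma A.5). Define
$$
A=\alpha\,\mathbb E\Big|\frac{\mathsf N}{z+\lambda b\mathsf N}\Big|^2,\qquad B=\mathbb E\Big|\frac{\mathsf R}{\theta z+(1+\lambda a)\mathsf R}\Big|^2,\qquad \Gamma(z)=\sigma_G^2\sigma_E^2AB,
$$
and let $\Gamma_*(\omega,\theta)=\sup_{z\in\mathbb H}\Gamma(z)$.

**Theorem 3.** *Let $\omega$ be a cavity solution with $p\le\rho^2r$.*

*(i) If $\Gamma_*>1$, there is $c>0$ such that, with overwhelming probability, every equilibrium with $d(x,\omega)\le c$ has $\Lambda(x)\ge c$.*

*(ii) If $\Gamma_*\le1$, then for every $\varepsilon>0$ there is $c>0$ such that, with overwhelming probability, every equilibrium with $d(x,\omega)\le c$ has $\Lambda(x)\le\varepsilon$.*

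Together, the three theorems give a dichotomy.

**Corollary 1.** *For almost every $(\bar m,\bar K,\sigma_m,\sigma_K)$, the following statements hold.*

*(i) Suppose some cavity solution has $p\le\rho^2r$ and $\Gamma_*\le1$. Then for large $L$ and every $\varepsilon>0$, with overwhelming probability some $L$-bounded equilibrium has $\Lambda\le\varepsilon$.*

*(ii) Otherwise, for every $L$ there is $c>0$ such that, with overwhelming probability, all $L$-bounded equilibria have $\Lambda\ge c$.*

### 3.4 Fast and slow resources

At $z=0$, with expectations restricted to the survivors, (4) is solved by $\lambda a=p/\chi$ and $b=\chi$. This gives $\Gamma=p/(\rho^2r)$, so (2) is the zero-frequency case of our criterion. The next result shows when the other frequencies matter. Note that the equilibria and the cavity solutions do not depend on $\theta$.

**Theorem 4.** *Let $\omega$ be a cavity solution with $p<\rho^2r$. Then $\Gamma_*(\omega,\theta)\le1$ for all sufficiently small $\theta$, and $\Gamma_*(\omega,\theta)>1$ for all sufficiently large $\theta$.*

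**Remark 1 (all ratios occur).** Let $\alpha\ge1$ and $y\in(0,\rho^2)$. Take $\kappa=0$, and choose $t=g/\sigma_1<0$ so that $p/r=y$. Then
$$
\frac{\sigma_G^2\mathbb E\mathsf R^2}{\sigma_1^2}\cdot\frac{\sigma_E^2\alpha\mathbb E\mathsf N^2}{\sigma_2^2}=\frac{y}{\rho^2}\,\mathbb E\big[(t+W)^2\mid t+W>0\big]<1 .
$$
A suitable ratio $\sigma_1/\sigma_2$ makes both factors on the left smaller than one. Equations (3) then define admissible parameters for which $\omega$ is a cavity solution, and a small perturbation puts $\omega$ in $\Omega_{\rm reg}$. By Theorems 2–4, the constant $\rho^2$ in Theorem 1 cannot be lowered.

**Remark 2 (failure of sufficiency).** For large $\theta$, the same theorems give equilibria that are extensively unstable although $S^*/M^*$ is close to $y$, which may be arbitrarily small. Multiplying $(G,m)$ by $\theta$ and rescaling time turns (1) into a system with $\theta=1$ and the same $\rho$. Hence (2) does not imply stability in the original model.

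### 3.5 Brief road-map of the proof

**First step: The signed weight.** The expected number of equilibria is an integral with weight $|\det(G_{IJ}E_{IJ}^\top)|$. We first replace this weight by the mean of the signed determinant. The exponent of the integral is then at most minus a sum of relative entropies, and it vanishes exactly at the cavity solutions.

**Second step: Removing the absolute value.** If $k\le\rho^2l$, a second moment justifies the replacement. Otherwise we compare $\mathcal J$ with the Jacobian of a reciprocal system. If $\mathcal J$ is stable, the log-ratio of the two characteristic polynomials is harmonic on $\mathbb H$. The two matrices have the same trace, and Harnack's inequality forces the normalized log-ratio to vanish. This use of the trace is analogous to Bode's sensitivity integral.

**Third step: Detecting instability.** We compute the typical value of the same log-ratio. When it is positive somewhere in $\mathbb H$, stability is exponentially unlikely.

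## 4 Discussion

For bounded equilibria, the threshold (2) is asymptotically necessary for stability, but it is not sufficient. Extensive instability is decided by $\Gamma_*$, which depends on the time scale and on the whole distribution of abundances.

Several questions remain open. (1) Theorem 3(ii) does not exclude $o(M)$ unstable eigenvalues, or unstable eigenvalues with vanishing real parts. It therefore does not prove Lyapunov stability. (2) We do not prove that the equilibrium in Theorem 2 is unique, or that trajectories are chaotic when all equilibria are unstable. (3) Our proofs use Gaussian coefficients, and universality would require further arguments.

## Appendix A: Proofs

### A.1 Preliminaries and basic properties

Let $\mathcal B=\{x:\|x\|^2\le L'M,\ k\le l\}$, where $L'$ is a large constant. Estimates are uniform over $x\in\mathcal B$ and hold for large $M$. Constants $c,C$ may depend on $L'$ and on the parameters. Put $\beta=\rho\sigma_E/\sigma_G$ and $s=\sigma_E\sqrt{1-\rho^2}$.

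The map $H$ is affine on each orthant, with Jacobian determinant $\mathcal D=\det(G_{IJ}E_{IJ}^\top)$. Since $(m,K)$ has a density, almost surely all equilibria have nonzero coordinates and $\mathcal D\ne0$, and hence $k\le l$. Gaussian norm bounds then show that $\mathcal B$ contains all $L$-bounded equilibria with overwhelming probability. A change of variables on each orthant gives
$$
\mathbb E\sum_{x:H(x)=0}h(x,G,E)=\int\varphi(x)\,\mathbb E_x\big[|\mathcal D|\,h(x,G,E)\big]\,dx. \tag{A.1}
$$
Here $\varphi(x)$ is the density of $H(x)$ at $0$, and $\mathbb P_x$ is the conditional law given $H(x)=0$.

**The density.** Let $\bar N=\sum_iN_i/M$ and $q_N=\|N\|^2/M$, and define $\bar R,q_R$ in the same way. Define $g,\kappa,\sigma_1,\sigma_2$ at $x$ by (3), with these four averages in place of $\alpha\mathbb E\mathsf N,\alpha\mathbb E\mathsf N^2,\mathbb E\mathsf R,\mathbb E\mathsf R^2$. The vector $(GR-m,K-E^\top N)$ has a correlation matrix $\Sigma$ with identity diagonal blocks and off-diagonal block $-\lambda NR^\top/(M\sigma_1\sigma_2)$. This block has norm at most $\rho$. Thus
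$$
\varphi(x)=\frac{\exp(-\frac12Y^\top\Sigma^{-1}Y)}{(2\pi)^{(S+M)/2}\sigma_1^S\sigma_2^M\sqrt{\det\Sigma}},\qquad Y=\Big(\frac{-u_--g\mathbf 1}{\sigma_1},\ \frac{v-\kappa\mathbf 1}{\sigma_2}\Big),\tag{A.2}
$$
with $1-\rho^2\le\det\Sigma\le1$. The quantity $M^{-1}\log\varphi$ is a smooth function of the first two empirical moments of $u_\pm$ and $v_\pm$. In particular, $\varphi\le e^{CM}$, and $\log\varphi$ is $C\sqrt M$-Lipschitz on the ball containing $\mathcal B$.

**The conditional law.** From now on, $G$ and $E$ denote the $I\times J$ submatrices. The symbols $N,R$ denote the positive abundances or the corresponding diagonal matrices. Choose orthonormal bases of $\mathbb R^I$ and $\mathbb R^J$ that begin with the Gram–Schmidt orthonormalizations of $(N,\mathbf 1)$ and $(R,\mathbf 1)$. In these bases, conditioning amounts to independent noisy observations of the entries $G_{i1}$ and $E_{1j}$. Hence $\mathbb P_x$ has the following properties.

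- **(P1)** The pairs $(G_{ij},E_{ij})$ are independent, with variances $O(1/M)$. Their means are bounded and vanish outside the upper left $2\times2$ corner. For $i,j\ge2$ their covariance matrix is unchanged.
- **(P2)** $\operatorname{Cov}(G_{ij},E_{ij})$ equals $\lambda\sigma_K^2/(M\sigma_2^2)$ for $i=1<j$, and $\lambda\sigma_m^2/(M\sigma_1^2)$ for $j=1<i$.
- **(P3)** Given $G$, the rows of $Z=E-\beta G$ are independent Gaussian vectors. Their covariance is $s^2\mathrm{Id}/M$, multiplied for the first row by $\sigma_K^2/(\sigma_K^2+s^2q_N)$. Only the first two rows have nonzero means, of norm at most $C(1+\|G\|)$.

It follows that $\mathbb P_x(\|G\|+\|E\|>t)\le e^{-ct^2M}$ for $t\ge C$.

**Second moments.** Let $X$ be an $l\times k$ matrix with i.i.d. $\mathcal N(0,1/M)$ entries. Its minors are orthogonal in $L^2$, and those of size $j$ have second moment $j!/M^j$. By the Cauchy–Binet formula, every $T\in\mathbb C^{k\times l}$ satisfies
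$$
\mathbb E|\det(\mathrm{Id}+TX)|^2=\sum_j\frac{j!}{M^j}e_j(TT^*)=\int_0^\infty e^{-t}\det\Big(\mathrm{Id}+\frac tMTT^*\Big)dt, \tag{A.3}
$$
where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. Define the *signed weight*
$$
w=(\lambda/M)^k(l)_k .
$$

**Lemma A.1.** *The following bounds hold in $L^2(\mathbb P_x)$.*

*(a) Always $\|\mathcal D\|_2\le e^{CM}w$. If $k\le\rho^2l+\delta M$, then $\|\mathcal D\|_2\le M^Ce^{o_\delta(1)M}w$.*

*(b) If $k\le\rho^2l$, then $\mathcal D$ and all cofactors of $GE^\top$ have norm at most $M^Cw$.*

*(c) For $t>0$, $\|\det(t+\beta GG^\top)\|_2\le M^Ce^{C\sqrt tM}w$.*

*Proof.* Let $P$ be a polynomial of bounded degree in $O(M)$ variables. Its Hermite expansion and the Cauchy–Schwarz inequality give $|P(y)|^2\le M^C(1+\|y\|)^C\,\mathbb E|P|^2$, where the expectation is standard Gaussian. Each determinant in the lemma has bounded degree in the entries of any fixed number of rows and columns. By (P1), at the cost of a factor $M^C$ we may therefore assume that all pairs are centered and unconditioned.

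Apply (A.3) conditionally on $G$, and then Bartlett's decomposition of $GG^\top$. This gives
$$
\mathbb E\mathcal D^2=(\lambda/M)^{2k}(l)_k\sum_{j=0}^k(k)_j\,(l+2)_{k-j}\,(\rho^{-2}-1)^j .
$$
The term $j=0$ is at most $(l+2)^2w^2$. The ratio of term $j+1$ to term $j$ is $(k-j)(\rho^{-2}-1)/(l-k+j+3)$, which is at most one once $j\ge k-\rho^2l$. Moreover, term $j$ is at most $\binom kj\rho^{-2j}$ times term $0$. This proves (a), and proves (b) for $\mathcal D$ and the diagonal cofactors. An off-diagonal cofactor differs from a diagonal one only in the joint law of one row of $G$ and one row of $E$, so the Hermite bound applies again.

For (c), a principal minor of $\beta GG^\top$ of size $k-j$ has norm at most $(l+2)\,w\,(M/\lambda)^j/j!$. Summing over minors gives the bound $(l+2)\,w\sum_j(kMt/\lambda)^j/(j!)^2$, which is at most $(l+2)\,w\,e^{2M\sqrt{t/\lambda}}$. ∎

### A.2 The integral of the signed weight

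**Lemma A.2.** *(a) $\int_{\mathcal B}\varphi w\le e^{o(M)}$.*

*(b) Let $\mathcal B_M\subset\mathcal B$ be Borel sets. Suppose there is no subsequence of points $x_M\in\mathcal B_M$ with $d(x_M,\omega)\to0$ for a cavity solution $\omega$. Then $\int_{\mathcal B_M}\varphi w\le e^{-cM}$.*

*(c) For every cavity solution $\omega$ and $\delta>0$, $\int_{d(x,\omega)\le\delta}\varphi w\ge e^{-o(M)}$, where $w=0$ if $k>l$.*

*Proof.* The *state* of $x$ consists of $\hat\mu_u,\hat\mu_v$, in the weak topology, and the numbers $k/M$, $l/M$, $\|u_\pm\|^2/M$ and $\|v_\pm\|^2/M$. States lie in a compact space. If they converge as $M\to\infty$, so does $M^{-1}\log(\varphi w)$. For a limit state with measures $\mu,\nu$, define
$$
F=\lim M^{-1}\log(\varphi w)+\alpha\operatorname{Ent}(\mu)+\operatorname{Ent}(\nu),
$$
where $\operatorname{Ent}$ is differential entropy. Apply Sanov's theorem to a Gaussian reference law of large variance. It shows that, for every $F'>F$, the integral of $\varphi w$ over a small neighborhood of this state is at most $e^{F'M}$. By compactness, (a) and (b) follow once we show that $F\le0$, and that $F=0$ forces convergence to a cavity solution.

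We may assume that both entropies are finite. Then $p:=\lim k/M=\alpha\mu(0,\infty)$ and $r:=\lim l/M=\nu(0,\infty)$. For $c_1,c_2\ge0$, put
$$
\zeta=Y+\Big(\frac{c_1u_+}{\sigma_1},\frac{c_2v_+}{\sigma_2}\Big),\qquad a_1=\frac{\langle\zeta_1,u_+\rangle}{M\sigma_1}=\frac{c_1q_N-g\bar N}{\sigma_1^2},\qquad a_2=\frac{\langle\zeta_2,v_+\rangle}{M\sigma_2}.
$$
The inequality $Y^\top\Sigma^{-1}Y\ge2\zeta^\top Y-\zeta^\top\Sigma\zeta$ reads
$$
\frac{Y^\top\Sigma^{-1}Y}{M}\ge\frac{\|\zeta\|^2}{M}-\frac{2c_1c_2}\lambda+\frac2\lambda(\lambda a_1-c_2)(\lambda a_2-c_1). \tag{A.4}
$$

Suppose $p>0$. In the limit state, let $c_1$ be the positive root of $c_1(c_1q_N-g\bar N)=p\sigma_1^2$, and let $c_2=\lambda p/c_1$. The last term of (A.4) then tends to zero. With $\chi=r-p$, Stirling's formula gives
$$
\lim M^{-1}\log w=p\log\lambda+r\log r-\chi\log\chi-p\ \le\ p\log c_1+r\log(1+c_2)-p. \tag{A.5}
$$
The inequality follows by minimizing over the curve $c_1c_2=\lambda p$. Equality holds only if $\chi>0$, $c_1=\lambda\chi$ and $c_2=p/\chi$.

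Let $\mu',\nu'$ be the limiting empirical laws of $\zeta_1,\zeta_2$. They are images of $\mu,\nu$ under increasing piecewise linear maps, so
$$
\begin{aligned}
\alpha\operatorname{Ent}(\mu')&=\alpha\operatorname{Ent}(\mu)+p\log c_1-\alpha\log\sigma_1,\\
\operatorname{Ent}(\nu')&=\operatorname{Ent}(\nu)+r\log(1+c_2)-\log\sigma_2 .
\end{aligned}
$$
Combining these identities with (A.2), (A.4) and (A.5), we obtain
$$
F\le-\alpha\operatorname{KL}\big(\mu'\,\|\,\mathcal N(0,1)\big)-\operatorname{KL}\big(\nu'\,\|\,\mathcal N(0,1)\big)-\frac12\Big[\lim\frac{\|\zeta\|^2}M-\alpha\!\int\! t^2d\mu'-\!\int\! t^2d\nu'\Big].
$$
All three terms are nonpositive. If $F=0$, then $\mu'$ and $\nu'$ are standard normal, the second moments converge, and (A.5) is an equality. These statements say that $d(x,\omega)\to0$ for a solution $\omega$ of (3).

If $p=0$, then $\bar N\to0$, and the same bound holds with $c_1=c_2=0$. In this case $\mu'$ is supported on a half-line, so $F<0$.

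For (c), let $d(x,\omega)\to0$, and take $c_1=\lambda\chi$ and $c_2=p/\chi$. Gaussian integration by parts gives $\lambda a_1\to c_2$ and $\lambda a_2\to c_1$. Hence
$$
\|\Sigma^{-1}Y-\zeta\|=o(\sqrt M), \tag{A.6}
$$
so (A.4) is asymptotically an equality and $F=0$. Integrating over the typical set of the product law of $\mathsf U$ and $\mathsf V$ proves (c). ∎

We also note that the cavity solutions with a given bound on $\mathbb E\mathsf N^2+\mathbb E\mathsf R^2$ form a compact set. Indeed, (3) confines $(g,\kappa,\sigma_1,\sigma_2)$ to a compact set, and the bound on $\mathbb E\mathsf N^2$ keeps $\chi$ away from zero.

### A.3 Concentration of Gaussian determinants

**Lemma A.3.** *Let $k\le l\le M$, let $X$ be as in (A.3), and let $F=|\det(Y_0+TX)|$, where $Y_0\in\mathbb C^{k\times k}$ and $T\in\mathbb C^{k\times l}$ has rank $k$. For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for $M\ge M_0(\varepsilon)$,*
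$$
\mathbb P\big(F\ge e^{\varepsilon M}\|F\|_2\big)\le e^{-cM^2},\qquad \mathbb P\big(F\le e^{-\varepsilon M}\|F\|_2\big)\le e^{-cM}.
$$

*Proof.* Multiplying by $(TT^*)^{-1/2}$, we may assume $TT^*=\mathrm{Id}$. In this proof let $Y=Y_0+TX$ and $F_\eta^2=\det(\eta^2+Y^*Y)$, where $0<\eta<1$. Expansion in principal minors gives
$$
F_\eta^2/F^2=\sum_{I'\subset\{1,\dots,k\}}\eta^{2|I'|}V_{I'}^{-2}.
$$
Here $V_{I'}$ is the product of the Gram–Schmidt distances of the columns in $I'$, when they are processed last.

Condition on the preceding columns, and let $\Pi$ be the projection onto their orthogonal complement, of rank $n$. The real matrix $\frac12(T^*\Pi T+\overline{T^*\Pi T})$ has at least $n$ eigenvalues that are at least $1/2$. By Anderson's inequality, the next squared distance stochastically dominates $(2M)^{-1}$ times a chi-square variable with $n$ degrees of freedom. Therefore $\mathbb EV_{I'}^{-1/2}\le C^j(M^j/j!)^{1/4}$ for $|I'|=j$. Using $M^j/j!\le\eta^{-j}e^{\eta M}$, we obtain
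$$
\mathbb E(F_\eta/F)^{1/2}\le e^{\eta M/4}(1+C\eta^{1/4})^k .
$$
For small $\eta=\eta(\varepsilon)$, Markov's inequality gives
$$
\mathbb P\big(F_\eta\ge e^{\varepsilon M/2}F\big)\le e^{-\varepsilon M/8}.\tag{A.7}
$$

The function $\log F_\eta$ is $1/(2\eta)$-Lipschitz in $\sqrt MX$. Let $m_\eta$ be its mean. Gaussian concentration gives
$$
\mathbb P(|\log F_\eta-m_\eta|\ge t)\le2e^{-2\eta^2t^2},\qquad \log\|F\|_2\le\log\|F_\eta\|_2\le m_\eta+C\eta^{-2}.
$$
Together with (A.7), this proves the lower tail. Since $\mathbb P(F\le2\|F\|_2)\ge3/4$, the same estimates give $m_\eta\le\log\|F\|_2+\varepsilon M/2+C/\eta$. The upper tail now follows from $F\le F_\eta$. ∎

### A.4 Comparison with a reciprocal system

Let $\mathcal J_0$ be $\mathcal J$ with $E$ replaced by $\beta G$. For $z\in\mathbb H$, define
$$
D=(\mathrm{Id}+\theta zR^{-1})^{-1},\qquad Q=zN^{-1}+\beta GDG^\top,\qquad T=Q^{-1}GD .
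$$
We have $\operatorname{Re}D\succeq DD^*$, so $Q$ has a positive definite Hermitian part. By Schur's formula,
$$
\det(z-\mathcal J)=\det N\,\det(z+R/\theta)\,\det(Q+GDZ^\top). \tag{A.8}
$$
Setting $Z=0$ shows that $\mathcal J_0$ has no eigenvalue in $\mathbb H$, and that
$$
f(z):=\frac1M\log\Big|\frac{\det(z-\mathcal J)}{\det(z-\mathcal J_0)}\Big|=\frac1M\log|\det(\mathrm{Id}+TZ^\top)| .
$$
Define $\tilde f$ in the same way, after reflecting the eigenvalues of $\mathcal J$ in $\mathbb H$ across the imaginary axis. Then $f\le\tilde f$ on $\mathbb H$.

If $y=Th$, the real part of $y^*Qy=y^*GDh$ gives
$$
\operatorname{Re}z\,\|N^{-1/2}y\|^2+\beta\|D^*G^\top y\|^2\le\|D^*G^\top y\|\,\|h\|.
$$
Consequently, for every $G$,
$$
TT^*\preceq N/(4\beta\operatorname{Re}z). \tag{A.9}
$$
Let $t_1,\dots,t_k$ be the eigenvalues of $s^2TT^*$, and set
$$
\tau(z)=\frac1M\sum_it_i,\qquad \Psi(z)=\frac1{2M}\log\int_0^\infty e^{-t}\prod_i\Big(1+\frac{t\,t_i}M\Big)dt\ \ge0 .
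$$

Apply Lemma A.3 conditionally on $G$, after rescaling the first column and absorbing the means in (P3) into $Y_0$. The determinant is affine in each row of $Z$. The two exceptional rows therefore change its second moment, in either direction, by at most a factor polynomial in $M$ and $\|G\|$. By (A.3), uniformly in $z\in\mathbb H$,
$$
\mathbb P_x\big(f(z)\ge\Psi(z)+\varepsilon\big)\le e^{-cM^2},\qquad \mathbb P_x\big(f(z)\le\Psi(z)-\varepsilon\big)\le e^{-cM}. \tag{A.10}
$$
We use two elementary bounds on $\Psi$:
$$
\Psi\le\tfrac12(\log\tau)_++o(1);\qquad \frac1M\sum_i\min(t_i,A_0)\ge1+\delta\ \Longrightarrow\ \Psi\ge\frac{\delta^2}{4A_0^2}. \tag{A.11}
$$
The first follows from $j!\,e_j\le e_1^j$. For the second, restrict the integral to $t\ge M\delta/A_0^2$ and use $\log(1+y)\ge y-y^2/2$.

**Lemma A.4.** *(a) For all $z\in\mathbb H$ and $\varepsilon,A_0>0$ there is $c>0$ such that*
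$$
\mathbb P_x\big(\Lambda\le c,\ \tilde f(z)>\varepsilon\big)\le e^{-A_0M}.
$$

*(b) Consider a deterministic sequence with $x\in\mathcal B$ and $\|G\|+\|E\|$ bounded. If $f\to0$ locally in measure on $\mathbb H$, then $\Lambda\to0$.*

*Proof.* Consider any deterministic sequence with $x\in\mathcal B$ and bounded norms. Then $\|\mathcal J\|_F^2+\|\mathcal J_0\|_F^2\le CM$, so the eigenvalue counting measures, divided by $M$, have bounded second moments. Along a subsequence they converge to measures $\nu$ and $\nu_0$. These have the same mass, and they have the same first moment because $\operatorname{tr}\mathcal J=\operatorname{tr}\mathcal J_0$. Moreover, $\Lambda\to\int(\operatorname{Re}\xi)_+\,d\nu$, and $f$ converges in $L^1_{\rm loc}$ to
$$
f_\infty(z)=\int\log|z-\xi|\,d(\nu-\nu_0)(\xi).
$$
In case (b), $f_\infty=0$ almost everywhere on $\mathbb H$. Taking the Laplacian gives $\nu(\mathbb H)=\nu_0(\mathbb H)=0$, which proves (b).

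For (a), use (A.9) to choose $z_0>0$ such that $\tau\le1$ whenever $\operatorname{Re}z>z_0$. Let $\pi$ be a probability measure with a positive density on this half-plane. By (A.10), (A.11) and Fubini's theorem, for every $\delta>0$ the event $\pi(f>\delta)>\delta$ has probability at most $e^{-cM^2}$. The norms of $G$ and $E$ are bounded by a constant outside an event of probability $e^{-2A_0M}$. It therefore suffices to prove a deterministic claim: if $\Lambda\to0$ and $f_+\to0$ in $\pi$-measure, then $\tilde f(z)\to0$.

Under these assumptions $\nu(\mathbb H)=0$. Hence $f_\infty$ is harmonic on $\mathbb H$ and nonpositive for $\operatorname{Re}z>z_0$. For $\operatorname{Re}\xi\le0$ and $t>0$ we have $0\le t\log|1-\xi/t|\le|\xi|$. By dominated convergence,
$$
\lim_{t\to\infty}tf_\infty(t)=-\int\operatorname{Re}\xi\,d(\nu-\nu_0)=0 .
$$
Harnack's inequality in a half-plane gives $-f_\infty(z_0+t)\ge-f_\infty(z_0+1)/t$ for $t\ge1$. Thus $f_\infty(z_0+1)=0$. By the maximum principle and unique continuation, $f_\infty$ vanishes on $\mathbb H$. The reflected measures also converge to $\nu$, so $\tilde f(z)\to f_\infty(z)=0$. ∎

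### A.5 Proof of Theorem 1

Fix $\delta>0$. In Steps 1–3 we show that, for some $c>0$, the expected number of equilibria in $\mathcal B$ with $k\ge\rho^2l+\delta M$ and $\Lambda\le c$ is exponentially small.

Let $z=t^4$, where $t>0$ is small. Call a coordinate of $x$ *slow* if it lies in $(0,t)$. For fixed $\eta>0$, the points of $\mathcal B$ with more than $\eta M$ slow coordinates have volume at most $e^{CM}t^{\eta M}$. By (A.1) and Lemma A.1, we may discard them when $t$ is small enough.

**Step 1: $f(z)$ is typically positive.** Consider the vectors $y\in\mathbb R^I$ that vanish on slow species and for which $G^\top y$ vanishes on slow resources. They form a subspace of codimension at most $\eta M$. On this subspace, when $\|G\|\le C$,
$$
\|T^*Qy\|=\|DG^\top y\|\ge(1-\theta t^3)\|G^\top y\|,\qquad \|Qy\|\le\beta\|GG^\top y\|+Ct^3\|y\| .
$$
Let $n(\gamma)$ be the number of eigenvalues of $GG^\top$ in $[\eta,\gamma]$. By the Courant–Fischer theorem, at least $n(\gamma)-\eta M$ of the $t_i$ are at least $(1-o_t(1))\,s^2/(\beta^2\gamma)$.

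By (P1), $G$ is a perturbation of bounded rank of a matrix with i.i.d. centered Gaussian entries. With overwhelming probability, the spectral measure of $GG^\top$ is therefore close to the Marchenko–Pastur law. Give this law total mass $k/M$. The integral of $s^2/(\beta^2\gamma)$ against it is
$$
(\rho^{-2}-1)\frac{k}{l-k}=1+\frac{k-\rho^2l}{\rho^2(l-k)}\ge1+\delta,
$$
and is infinite if $k=l$. Choose $A_0$ large and then $\eta$ small, uniformly over the compact range of $(k/M,l/M)$. For all small $t$ we get $M^{-1}\sum_i\min(t_i,A_0)\ge1+\delta/2$. By (A.10) and (A.11), there are $c_0,c_1>0$, independent of $t$, such that
$$
\mathbb P_x\big(f(z)\le c_0\big)\le e^{-2c_1M}. \tag{A.12}
$$

**Step 2: A bound on the determinant.** Reflection preserves the moduli of the eigenvalues, and $|\xi|\le|z-\xi|$ when $\operatorname{Re}\xi\le0$. On the event $\tilde f(z)\le\varepsilon'$, we thus have $|\det\mathcal J|\le e^{\varepsilon'M}\det(z-\mathcal J_0)$. By (A.8), if $\theta t^2\le1$,
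$$
|\mathcal D|\le e^{\varepsilon'M}\prod_{j\in J}\Big(1+\frac{\theta z}{R_j}\Big)\det(zN^{-1}+\beta GG^\top)\le e^{\varepsilon'M}h(x)\det(t^2+\beta GG^\top),
$$
where $h(x)=\prod_{i:x_i>0}(1+t^2/x_i)$.

The function $h$ is not locally integrable, so we apply this bound only to $|\mathcal D|^q$, with $0<q<1$. For $\varepsilon'\le c_0$, Hölder's inequality, Lemma A.1 and (A.12) give
$$
\mathbb E_x\big[|\mathcal D|;\ \tilde f(z)\le\varepsilon'\big]\le w\,h^q\exp\big\{\big(\varepsilon'+C(1-q)+Ct-c_1+o(1)\big)M\big\}. \tag{A.13}
$$

**Step 3: Integration.** Fix an orthant, the set of slow coordinates, and the values of all other coordinates. As the slow coordinates vary, $w$ is constant and $\log\varphi$ changes by at most $CtM$. The average of $(1+t^2/y)^q$ over $y\in(0,t)$ is at most $1+t^q/(1-q)$, and every other factor of $h$ is at most $1+t$. Lemma A.2(a), applied on a slightly larger ball, gives
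$$
\int_{\mathcal B}\varphi wh^q\le e^{(o_t(1)+o(1))M}.
$$
Choose $q$ close to one, and then $t$ and $\varepsilon'$ small. The integral of (A.13) against $\varphi$ is then at most $e^{-c_1M/2}$. By Lemmas A.1(a) and A.4(a), the event $\{\Lambda\le c,\ \tilde f(z)>\varepsilon'\}$ also has an exponentially small contribution when $c$ is small.

**Step 4: The remaining equilibria.** Let $\mathcal B^\delta$ consist of the $x\in\mathcal B$ with $k\le\rho^2l+\delta M$ that are at distance more than $\varepsilon$ from every cavity solution with $p\le\rho^2r$. By compactness of the bounded cavity solutions, Lemma A.2(b) applies to $\mathcal B^{\delta_0}$ for some $\delta_0>0$, with some rate $c_2>0$. For $\delta\le\delta_0$, Lemma A.1(a) bounds the expected number of equilibria in $\mathcal B^\delta$ by $M^Ce^{(o_\delta(1)-c_2)M}$. Choose $\delta\le\varepsilon$ small, and apply Steps 1–3 with this $\delta$. Markov's inequality completes the proof. ∎

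### A.6 Proof of Theorem 2

**Step 1: The conditional mean of the determinant.** Let $\hat G,\hat E$ be the conditional means. Gaussian regression gives, on $I\times J$ and with $\zeta=\Sigma^{-1}Y$,
$$
\begin{aligned}
M\hat G&=\mu_G\mathbf 1\mathbf 1^\top+\sigma_G^2\,\zeta_1R^\top/\sigma_1-\lambda\,N\zeta_2^\top/\sigma_2,\\
M\hat E&=\mu_E\mathbf 1\mathbf 1^\top+\lambda\,\zeta_1R^\top/\sigma_1-\sigma_E^2\,N\zeta_2^\top/\sigma_2 .
\end{aligned}\tag{A.14}
$$
In the bases of (P1), expand $\mathcal D$ by the Cauchy–Binet formula and split each entry into its mean and its centered part. A product has zero expectation unless the centered factors of $G$ and $E$ occupy the same cells. Hence
$$
\mathbb E_x\mathcal D=\sum_{I',J'}\det\hat G_{I'J'}\det\hat E_{I'J'}\sum_{\pi}\prod_{i\notin I'}\operatorname{Cov}(G_{i\pi(i)},E_{i\pi(i)}).
$$
Here $I',J'\subset\{1,2\}$ have the same size, and $\pi$ runs over injections from the remaining rows to the remaining columns.

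A uniform injection uses a given column with probability $k/l+o(1)$, and a given cell with probability $O(1/l)$. By (P2), as $M\to\infty$ and $d(x,\omega)\to0$, the ratio $\mathbb E_x\mathcal D/w$ converges to
$$
\Delta(\omega)=\sum_{I',J'}\frac{\det\hat G_{I'J'}\det\hat E_{I'J'}}{(\lambda r)^{|I'|}}\Big(1-\frac{\sigma_E^2\alpha\mathbb E\mathsf N^2}{\sigma_2^2}\Big)^{\mathbf 1\{1\notin I'\}}\Big(1-\frac{p\,\sigma_G^2\mathbb E\mathsf R^2}{r\sigma_1^2}\Big)^{\mathbf 1\{1\notin J'\}} .
$$
By (A.6), the limiting corners $\hat G,\hat E$ are obtained from (A.14) with $\zeta_1=(\lambda\chi\mathsf N-g)/\sigma_1$ and $\zeta_2=(r\mathsf R/\chi-\kappa)/\sigma_2$. Their entries are expressed through truncated Gaussian moments, so the formula defines a real-analytic function on all of $\Omega$.

**Step 2: The regular set.** Equations (3) express $(\bar m,\bar K,\sigma_m^2,\sigma_K^2)$ as an analytic function $\Theta(\omega)$ on $\Omega$. Define
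$$
\Omega_{\rm reg}=\{\omega:\ (p-\rho^2r)\,\Delta\,\det\nabla\Theta\ne0\}.
$$
Let $g\to-\infty$ with the other coordinates fixed. Then $p$, $\mathbb E\mathsf N$, $\mathbb E\mathsf N^2$ and their derivatives tend to zero, as do $\hat G$ and $\hat E$. Thus $\Delta\to1$ and $|\det\nabla\Theta|\to4\sigma_1\sigma_2$. The complement of $\Omega_{\rm reg}$ is therefore the zero set of a nonzero analytic function. Both this set and its image under $\Theta$ are Lebesgue null, which proves (i).

**Step 3: Concentration of the signed count.** Let $\omega$ be as in (ii). It is an isolated solution of (3). For small $\delta\le\varepsilon/2$, let $\psi(x)=\min\{1,(2-d(x,\omega)/\delta)_+\}$, and define
$$
\mathcal C=\sum_{x:H(x)=0}\psi(x)\operatorname{sign}\mathcal D(x).
$$
By (A.1), Step 1 and Lemma A.2(c),
$$
|\mathbb E\mathcal C|\ge\tfrac12|\Delta(\omega)|\int\psi\varphi w\ge e^{-o(M)}. \tag{A.15}
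$$

Let $\gamma_\eta$ be the density of $\mathcal N(0,\eta^2\mathrm{Id})$, and let $\mathcal C_\eta=\int\psi\,\gamma_\eta(H)\,\mathcal D\,dx$. Then $|\mathcal C_\eta|\le2^{S+M}$, and $\mathcal C_\eta\to\mathcal C$ almost surely as $\eta\to0$. Write all coefficients of the model as affine functions of a standard Gaussian vector $y$. The Piola identity, which extends to Lipschitz maps by mollification, gives
$$
\partial_y\mathcal C_\eta=-\int\gamma_\eta(H)\,\nabla\psi^\top\operatorname{adj}(\partial_xH)\,\partial_yH\,dx .
$$
On the support of $\psi$ we have $\|\partial_yH\|\le C$ and $k\le\rho^2l$. By block inversion, $\|\operatorname{adj}(\partial_xH)\|$ is at most $|\mathcal D|+\|\operatorname{adj}(GE^\top)\|$ times a fixed polynomial in the norms of the full matrices. Lemma A.1(b) and the $L^1$ Gaussian Poincaré inequality, followed by $\eta\to0$, now give
$$
\mathbb E|\mathcal C-\mathbb E\mathcal C|\le M^C\int_{\delta\le d(x,\omega)\le2\delta}\varphi w\le e^{-cM}.
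$$
The last inequality is Lemma A.2(b), which applies because $\omega$ is isolated. Together with (A.15), this shows that $\mathcal C\ne0$ with overwhelming probability. ∎

### A.7 Proof of Theorem 3 and Corollary 1

**Lemma A.5.** *System (4) has a unique solution with nonnegative real parts. It is analytic in $z$ and satisfies $\rho^2\Gamma<1$. For every compact subset of $\mathbb H$ and every $\varepsilon>0$, there is $\delta>0$ such that, uniformly over $d(x,\omega)\le\delta$ and with overwhelming $\mathbb P_x$-probability,*
$$
\Big|\tau(z)-\frac{(1-\rho^2)\Gamma(z)}{1-\rho^2\Gamma(z)}\Big|\le\varepsilon\quad\text{on that subset.}
$$

*Proof.* Taking real parts in (4) gives
$$
\begin{aligned}
\operatorname{Re}a&=\lambda A\operatorname{Re}b+\alpha\,\mathbb E\frac{\mathsf N\operatorname{Re}z}{|z+\lambda b\mathsf N|^2},\\
\operatorname{Re}b&=B(1+\lambda\operatorname{Re}a)+\mathbb E\frac{\theta\mathsf R\operatorname{Re}z}{|\theta z+(1+\lambda a)\mathsf R|^2}.
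\end{aligned}\tag{A.16}
$$
Therefore
$$
\rho^2\Gamma=\lambda^2AB\le\frac{\lambda\operatorname{Re}a}{1+\lambda\operatorname{Re}a}<1. \tag{A.17}
$$
Two solutions satisfy $|a-a'|\le\lambda\sqrt{AA'}\,|b-b'|$ and $|b-b'|\le\lambda\sqrt{BB'}\,|a-a'|$. Uniqueness follows.

Replace $G$ by $\sigma_GX$, where $X$ is now $k\times l$ with i.i.d. $\mathcal N(0,1/M)$ entries. Also replace each $N_i$ by $\min(N_i,A_0)$. By (P1), these changes perturb $T$ by a matrix of rank $O(1+M/A_0^2)$. By (A.9) and interlacing, they change $\tau$ by $O(1/A_0)+o(1)$. Consider the resolvent
$$
\mathcal R=\begin{pmatrix}zN^{-1}&-\sqrt\lambda X\\ \sqrt\lambda X^\top&\mathrm{Id}+\theta zR^{-1}\end{pmatrix}^{-1},
$$
whose norm is at most $\max(1,A_0/\operatorname{Re}z)$. Its upper blocks are $Q^{-1}$ and $\sqrt\lambda\,T/\sigma_G$.

Let $\Pi$ be the projection onto the resource coordinates, and let $\mathcal V=\mathcal R\Pi\mathcal R^*$. Denote by $a_M,b_M$ the traces of the two diagonal blocks of $\mathcal R$, divided by $M$. Define $v_1,v_2$ from $\mathcal V$ in the same way. Then $\tau=(\rho^{-2}-1)\lambda v_1$. These four quantities are $O(1/M)$-Lipschitz in $\sqrt MX$, so they concentrate at their means. For $i\in I$ and $j\in J$, Gaussian integration by parts gives, with errors $O(1/M)$,
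$$
\begin{aligned}
(z/N_i+\lambda\mathbb Eb_M)\,\mathbb E\mathcal R_{ii}&=1,&\quad (z/N_i+\lambda\mathbb Eb_M)\,\mathbb E\mathcal V_{ii}&=\lambda\,\mathbb Ev_2\,\overline{\mathbb E\mathcal R_{ii}},\\
(1+\theta z/R_j+\lambda\mathbb Ea_M)\,\mathbb E\mathcal R_{jj}&=1,&\quad (1+\theta z/R_j+\lambda\mathbb Ea_M)\,\mathbb E\mathcal V_{jj}&=(1+\lambda\mathbb Ev_1)\,\overline{\mathbb E\mathcal R_{jj}} .
\end{aligned}
$$
The errors consist of covariances with the normalized traces, and of sums such as $M^{-1}\sum_j\mathcal R_{ji}\mathcal V_{ji}$.

Let $M\to\infty$ and $d(x,\omega)\to0$, and then let $A_0\to\infty$. By dominated convergence, every limit point of $(\mathbb Ea_M,\mathbb Eb_M)$ solves (4). This gives existence, and analyticity follows from Vitali's theorem. The equations on the right become $v_1=\lambda Av_2$ and $v_2=B(1+\lambda v_1)$. Hence $\lambda v_1=\rho^2\Gamma/(1-\rho^2\Gamma)$, which is the claim for fixed $z$. By (A.9) and Cauchy's estimate, $\tau$ is locally equicontinuous, so the claim extends to compact sets. ∎

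*Proof of Theorem 3.* Suppose an event has $\mathbb P_x$-probability at most $e^{-c_1M}$, uniformly in a neighborhood of $\omega$. By Lemmas A.1(a) and A.2(a), the expected number of equilibria with $d(x,\omega)\le\delta$ at which it occurs is at most $e^{(o_\delta(1)+o(1)-c_1/2)M}$. It therefore suffices to prove both statements under $\mathbb P_x$.

(i) Choose $z$ with $\Gamma(z)>1$. By Lemma A.5, $\tau(z)$ exceeds one by a fixed amount near $\omega$. By (A.9) and $\|N\|^2\le CM$, the same holds for $M^{-1}\sum_i\min(t_i,A_0)$ when $A_0$ is large. Equations (A.10) and (A.11) give $\tilde f(z)\ge f(z)>c_0$ with overwhelming probability, for some $c_0>0$. Lemma A.4(a) then gives $\Lambda>c$.

(ii) On any compact subset of $\mathbb H$, Lemma A.5 and (A.11) make $\Psi$ arbitrarily small when $x$ is close enough to $\omega$. By (A.10) and Fubini's theorem, with overwhelming probability $|f|$ is then arbitrarily small on this subset, outside a set of arbitrarily small measure. Lemma A.4(b) gives $\Lambda\le\varepsilon$. ∎

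*Proof of Corollary 1.* Part (i) follows from Theorems 2 and 3(ii). For (ii), cover the compact set of bounded cavity solutions with $p\le\rho^2r$ by finitely many of the neighborhoods in Theorem 3(i), with their radii halved. Then apply Theorem 1 with $\varepsilon$ smaller than these halved radii. ∎

### A.8 Proof of Theorem 4

**Step 1: Two bounds on $\operatorname{Re}a$.** On $\{\mathsf N>0\}$, the variable $1/\mathsf N$ has a bounded density $h$, and $a=\alpha\int_0^\infty h(t)(zt+\lambda b)^{-1}dt$. Put $t_0=2\lambda|b|/|z|$. The range $t\ge t_0$ contributes at most $2\alpha\mathbb E\mathsf N/|z|$ in modulus. For $t\le t_0$ the integrand has positive real part, and
$$
\Big|\int_0^{t_0}\frac{dt}{zt+\lambda b}\Big|=\frac{|\log(zt_0+\lambda b)-\log(\lambda b)|}{|z|}\le\frac{\log3+\pi}{|z|}.
$$
Hence, with a constant independent of $\theta$,
$$
\operatorname{Re}a(z)\le C/|z|. \tag{A.18}
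$$

Next, $a$ is the limit of $M^{-1}\mathbb E\operatorname{tr}Q^{-1}$, and $\operatorname{Re}(Q^{-1})\preceq(\operatorname{Re}Q)^{-1}$. For $R_j\ge\eta$ we have $\operatorname{Re}D_{jj}\ge(1+\theta|z|/\eta)^{-2}$. Retain only these resources, and use the formula for the mean of an inverse Wishart matrix. Whenever $r_\eta:=\mathbb P(\mathsf R\ge\eta)>p$, this gives
$$
\lambda\operatorname{Re}a(z)\le\Big(1+\frac{\theta|z|}\eta\Big)^2\frac p{r_\eta-p}. \tag{A.19}
$$

**Step 2: Fast resources.** By (A.17), it suffices to show that $\lambda\operatorname{Re}a\le\rho^2/(1-\rho^2)$. By (A.18), this holds outside a disc that does not depend on $\theta$. Inside the disc it follows from (A.19) by choosing $\eta$ and then $\theta$ small, since $p/(r-p)<\rho^2/(1-\rho^2)$.

**Step 3: Slow resources.** At $z=\theta^{-1/2}$, both $a$ and $b$ are real, and $b\le z\,\mathbb E\mathsf R$. Therefore
$$
a\ge\sqrt\theta\,\alpha\,\mathbb E\frac{\mathsf N}{1+\lambda\mathsf N\,\mathbb E\mathsf R}=:2c\sqrt\theta .
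$$
By (A.18) and (A.19), $\operatorname{Re}a$ is a bounded harmonic function on $\mathbb H$, so it is the Poisson integral of its boundary values. By Fatou's theorem there is a real $y$ such that $a(t+iy)$ has a finite limit as $t\downarrow0$, with real part at least $c\sqrt\theta$.

Along this line $B$ is bounded away from zero, and so is $\operatorname{Re}b\ge B$. The integrands in the last terms of (A.16) are bounded by $1/(4\lambda\operatorname{Re}b)$ and $1/4$ respectively, and they tend to zero. The first inequality in (A.17) thus becomes an equality in the limit. We conclude that
$$
\rho^2\,\Gamma_*(\omega,\theta)\ge\frac{\lambda c\sqrt\theta}{1+\lambda c\sqrt\theta},
$$
which exceeds $\rho^2$ for large $\theta$. ∎

## References

Advani, M., Bunin, G. and Mehta, P. (2018). Statistical physics of community ecology: a cavity solution to MacArthur's consumer resource model. *J. Stat. Mech.*, 033406.

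Akjouj, I., Hachem, W., Maïda, M. and Najim, J. (2023). Equilibria of large random Lotka–Volterra systems with vanishing species: a mathematical approach. arXiv:2302.07820.

Ben Arous, G., Bourgade, P. and McKenna, B. (2022). Exponential growth of random determinants beyond invariance. *Probab. Math. Phys.* 3.

Ben Arous, G., Fyodorov, Y. V. and Khoruzhenko, B. A. (2021). Counting equilibria of large complex systems by instability index. *Proc. Natl. Acad. Sci.* 118.

Blumenthal, E., Rocks, J. W. and Mehta, P. (2024). Phase transition to chaos in complex ecosystems with nonreciprocal species-resource interactions. *Phys. Rev. Lett.* 132, 127401. arXiv:2308.15757.

Duruisseau, P. and Altieri, A. (2026). Non-reciprocal consumer-resource dynamics beyond the classical niche paradigm. arXiv:2612.24906.

Fyodorov, Y. V. and Khoruzhenko, B. A. (2016). Nonlinear analogue of the May–Wigner instability transition. *Proc. Natl. Acad. Sci.* 113.

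Gueddari, M.-Y., Hachem, W. and Najim, J. (2024). Elliptic approximate message passing and an application to theoretical ecology. arXiv:2402.08271.

Kurchan, J. (1991). Replica trick to calculate means of absolute values: applications to stochastic equations. *J. Phys. A* 24.

Liu, Y., Hu, J., Lee, H. and Gore, J. (2025). Complex ecosystems lose stability when resource consumption is out of niche. *Phys. Rev. X* 15.

MacArthur, R. (1970). Species packing and competitive equilibrium for many species. *Theor. Popul. Biol.* 1, 1–11.

Ros, V., Roy, F., Biroli, G., Bunin, G. and Turner, A. M. (2023). Generalized Lotka–Volterra equations with random, nonreciprocal interactions: the typical number of equilibria. *Phys. Rev. Lett.* 130, 257401.

Rowland-Chandler, J., Goyal, A. and Shou, W. (2026). Resource supply dynamics control stability and chaos in complex ecosystems. arXiv:2608.30966.
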